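\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Self-similar solutions for Smoluchowski's coagulation equation with general homogeneous kernels: the full range of tail exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for which $\rho$ Smoluchowski's coagulation equation, with a kernel of homogeneity $\gamma<1$, has a self-similar profile whose mass in $[0,R]$ is asymptotic to $R^{1-\rho}$. For $\rho<1$ this is the case if and only if $\rho>\gamma$ and $\int_1^\infty K(1,s)s^{-1-\rho}\dd s<\infty$. The kernel is only assumed to be measurable and locally bounded, with a mild condition against oscillations of $K(1,s)$ at infinity if $\rho\geq1/2$. No lower bound on $K$ is needed, and $\rho$ may be negative.

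We also treat the endpoint $\rho=1$. This gives profiles with finite mass for kernels that may vanish on the diagonal. For kernels comparable to $x^{-a}y+xy^{-a}$ we obtain a family of fat-tailed profiles with finite mass, in an explicit parameter range which is optimal for the model kernel. The proofs rest on a bound for the rate at which small clusters are absorbed that does not depend on the kernel.
\end{abstract}

\section{Introduction}

\subsection{Smoluchowski's equation and self-similarity}

The density $f(\xi,t)$ of clusters of size $\xi$, in a system where clusters merge in pairs at rate $K$, is modelled by Smoluchowski's equation \cite{Smo16}
\begin{equation}\label{eq:smol}
\partial_tf(\xi,t)=\frac12\int_0^\xi K(\xi-\eta,\eta)f(\xi-\eta,t)f(\eta,t)\dd\eta-f(\xi,t)\int_0^\infty K(\xi,\eta)f(\eta,t)\dd\eta.
\end{equation}
If $K$ is homogeneous of degree $\gamma<1$, solutions are conjectured to become self-similar for large times. A first step towards this conjecture is to decide which self-similar solutions exist.

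For the constant kernel, Menon and Pego \cite{MP04} found the complete answer: there is a profile with finite mass, and a profile with fat tail $x^{-1-\rho}$ for each $\rho\in(0,1)$. Profiles with finite mass for non-solvable kernels of power-law type were constructed in \cite{EMR05,FL05}. Fat tails were obtained by Niethammer and Vel\'azquez for the diagonal kernel \cite{NV11a}, and for continuous kernels bounded by $C(x^\gamma+y^\gamma)$ with $0\le\gamma<\rho<1$ \cite{NV13}. Our starting point is the theorem of Niethammer, Throm and Vel\'azquez \cite{NTV16} on singular kernels. It gives a fat-tailed profile for each $\rho\in(\max\{b,0\},1)$ if $K$ is of class $C^1$, obeys a bound on its derivative, and satisfies
\begin{equation}\label{eq:two}
C_1\left(x^{-a}y^b+x^by^{-a}\right)\le K(x,y)\le C_2\left(x^{-a}y^b+x^by^{-a}\right)
\end{equation}
with $a>0$, $b<1$ and $C_1,C_2>0$. The condition identified there as natural is $\rho>\max\{b,-a\}$, but the proof needs $\rho>0$ as well as the lower bound in \eqref{eq:two}. Throm \cite{Thr17} later determined the tail of fat-tailed profiles for a wider class of kernels, including some negative $\rho$, taking their existence as given. In the borderline case $b=1$, Bonacini, Niethammer and Vel\'azquez \cite{BNV18} used a contraction argument to find profiles with finite mass and tail $x^{-2-\theta}$ for small $\theta>0$, for a class of kernels with $K(x,1)\sim x^{-a}$ as $x\to0$.

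The purpose of this paper is to give necessary and sufficient conditions for existence. We use the variables of \cite{NTV16}. Insert
\[
f(\xi,t)=\beta t^{-1-(1+\gamma)\beta}g(\xi t^{-\beta})
\]
into \eqref{eq:smol} and put $h(x)=xg(x)$ and $\rho=\gamma+1/\beta$. This leads to
\begin{equation}\label{eq:diff}
\partial_xI[h]=\partial_x(xh)+(\rho-1)h,\qquad I[h](x)=\int_0^x\int_{x-y}^\infty\frac{K(y,z)}{z}h(y)h(z)\dd z\dd y.
\end{equation}
We consider \eqref{eq:diff} for arbitrary real $\rho$ and work with its integrated form. Throughout, $F(R)=\int_0^Rh\dd x$.

\begin{definition}\label{def:profile}
A \emph{$\rho$-profile} for $K$ is a non-negative function $h\in L^1_{\mathrm{loc}}([0,\infty))$ with
\begin{equation}\label{eq:profile}
xh(x)=(1-\rho)F(x)+I[h](x)\qquad\text{for a.e. }x>0.
\end{equation}
It is \emph{normalised} if $R^{\rho-1}F(R)\to1$ as $R\to\infty$.
\end{definition}

Nothing is lost by excluding measures. Let a non-negative Radon measure $h$ on $[0,\infty)$ have no atom at zero, let $I[h]$ be locally integrable, and let \eqref{eq:diff} hold against all $\varphi\in C_c^\infty([0,\infty))$, as in \cite{NTV16}. Since $\varphi'$ is arbitrary in $C_c^\infty([0,\infty))$, identity \eqref{eq:profile} holds between measures, and so $h$ has a density. Conversely, every $\rho$-profile is such a weak solution.

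As $F$ is non-decreasing, normalised profiles can only exist for $\rho\le1$. A normalised $1$-profile is a profile of total mass one. For $\sigma>0$ the map
\begin{equation}\label{eq:scaling}
h\mapsto\sigma^\gamma h(\sigma\,\cdot)
\end{equation}
preserves $\rho$-profiles and multiplies $\lim R^{\rho-1}F(R)$ by $\sigma^{\gamma-\rho}$.

\subsection{Assumptions on the kernel and main results}

Our standing assumptions are that
\begin{gather}
K\colon(0,\infty)^2\to[0,\infty)\text{ is Borel, symmetric, locally bounded and not a.e. zero},\label{ass:1}\\
K(\sigma x,\sigma y)=\sigma^\gamma K(x,y)\quad\text{for all }\sigma,x,y>0,\text{ with some }\gamma<1.\label{ass:2}
\end{gather}
The decisive condition will be
\begin{equation}\label{cond:int}
\int_1^\infty K(1,s)s^{-1-\rho}\dd s<\infty.
\end{equation}
We also use its slightly stronger version
\begin{equation}\label{cond:sum}
\sum_{j\ge0}2^{-j\rho}k_j<\infty,\qquad k_j:=\sup_{2^j\le s\le2^{j+1}}K(1,s).
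\end{equation}
The two are equivalent if, for some constant $C>1$ and all large $S$,
\begin{equation}\label{cond:reg}
\sup_{S\le s\le2S}K(1,s)\le\frac CS\int_{S/C}^{CS}K(1,s)\dd s.
\end{equation}
Condition \eqref{cond:reg} only rules out tall thin spikes at large ratios. It holds whenever $K(1,s)$ is comparable, for large $s$, to a power of $s$ times a monotone function. Here two functions are called comparable if each is bounded by a constant multiple of the other.

The first theorem concerns profiles with infinite mass.

\begin{theorem}\label{thm:fat}
Assume \eqref{ass:1}--\eqref{ass:2} and let $\rho\in(-\infty,1)$. If $\rho<1/2$, or if \eqref{cond:reg} holds, then a normalised $\rho$-profile exists if and only if $\rho>\gamma$ and \eqref{cond:int} holds.

In the remaining case these two conditions are still necessary, and they are sufficient if \eqref{cond:int} is replaced by \eqref{cond:sum}. Under any of these sufficient conditions, every normalised $\rho$-profile satisfies
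\begin{equation}\label{eq:rate}
R^{1-\rho}\left(1-CR^{-\delta_0}\right)\le\int_0^Rh\dd x\le R^{1-\rho}\quad\text{for all }R>0,\qquad\delta_0=\frac{(1-\rho)(\rho-\gamma)}{1-\gamma}.
\end{equation}
\end{theorem}

The second theorem concerns the endpoint.

\begin{theorem}\label{thm:mass}
Assume \eqref{ass:1}--\eqref{ass:2}.
\begin{enumerate}
\item[(i)] If \eqref{cond:sum} holds with $\rho=1$, then a normalised $1$-profile exists.
\item[(ii)] If $K(1,s)/s$ is comparable to a monotone function for large $s$, then a normalised $1$-profile exists if and only if $K(1,s)=O(s)$ as $s\to\infty$.
\end{enumerate}
\end{theorem}

Part (i) applies, for instance, to the sedimentation-type kernel $(x^{1/3}+y^{1/3})^2|x^{1/6}-y^{1/6}|$, and to kernels that vanish in a whole sector around the diagonal. We are not aware of an earlier construction of profiles with finite mass for such kernels.

Under \eqref{eq:two} the function $K(1,s)$ is comparable to $s^{\max\{b,-a\}}$. The two theorems therefore settle the existence problem for this class completely.

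\begin{corollary}\label{cor:class}
Let $K$ satisfy \eqref{ass:1}--\eqref{ass:2} and \eqref{eq:two}, with $a,b\in\R$ and $\gamma=b-a$. Put $b_*=\max\{b,-a\}$. A normalised $\rho$-profile exists if and only if
\[
\max\{\gamma,b_*\}<\rho\le1\qquad\text{or}\qquad b_*=\rho=1.
\]
For existence in the first case the upper bound in \eqref{eq:two} suffices.
\end{corollary}

Under a power-law upper bound the profiles also have the expected pointwise behaviour. For $\rho<1$ and more restrictive kernels, continuity and the leading term are known from \cite{NV13,NTV16,Thr17}.

\begin{theorem}\label{thm:point}
Assume \eqref{ass:1}--\eqref{ass:2}, $K(1,s)\le Cs^b$ for $s\ge1$, and $\max\{\gamma,b\}<\rho\le1$. Then every normalised $\rho$-profile is continuous on $(0,\infty)$ and satisfies $h(x)\le C\min\{x^{-\gamma},x^{-\rho}\}$. If $\rho<1$, then
\[
h(x)=(1-\rho)x^{-\rho}+O(x^{-\rho-\delta})\quad\text{as }x\to\infty,\qquad\text{whenever }0<\delta\le\rho-\gamma\text{ and }\delta<1-b.
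\]
If $\rho=1$, then $h$ decays faster than any power.
\end{theorem}

For $b=1$ the fat tails reappear among the profiles of finite mass. They are distinguished by the moment $M(h):=\int_0^\infty x^{\gamma-1}h\dd x$, which is invariant under \eqref{eq:scaling}.

\begin{theorem}\label{thm:border}
Let $K$ satisfy \eqref{ass:1}--\eqref{ass:2} and \eqref{eq:two} with $b=1$ and $a=1-\gamma$.
\begin{enumerate}
\item[(i)] For every $M\in(0,\frac1{2C_2}]$ there is a normalised $1$-profile with $M(h)=M$.
\item[(ii)] Every normalised $1$-profile satisfies $M(h)\le\frac1{2C_1}$.
\item[(iii)] Let $h$ be a normalised $1$-profile with $M(h)<\frac1{2C_2}$. Then $\int_0^\infty xh\dd x=\infty$. If moreover $K(1,s)/s\to\ell_\infty$ as $s\to\infty$, then $\int_R^\infty h\dd x$ is regularly varying at infinity with index $-\theta$, where
\[
\theta=\frac{\ell_\infty M(h)}{1-\ell_\infty M(h)}\in(0,1).
\]
\end{enumerate}
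\end{theorem}

For $K=x^{-a}y+xy^{-a}$ the possible values of $M(h)$ are thus exactly $(0,1/2]$, and every $\theta\in(0,1)$ occurs. In comparison with \cite{BNV18}, the smallness of $\theta$ is removed. On the other hand, we obtain regular variation of the tail and not an exact power law.

\begin{remark}
We do not know whether \eqref{cond:reg} can be dropped from the equivalence in Theorem~\ref{thm:fat} when $1/2\le\rho<1$. For $\rho=1$ we have no necessary and sufficient condition outside the class in Theorem~\ref{thm:mass}(ii). Uniqueness is not addressed.
\end{remark}

\subsection{Strategy of the proof}

The main difficulty in \cite{NTV16} is a lower bound for $F$ that is uniform along the approximation. It is obtained there from a time-dependent dual problem. We stay with the stationary equation and use the following observation. A cluster of size $y$ that is absorbed by a larger one carries its mass across the whole interval $(y,2y)$. By \eqref{eq:profile} this flux is at most $xh(x)$. Hence the total rate at which the mass of clusters below size $r$ is absorbed is at most $2F(2r)$, whatever the kernel. Section~\ref{sec:flux} contains this estimate and derives from it a compactness lemma and a bound at the origin.

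In Section~\ref{sec:fat} we solve a cut-off problem by Schauder's theorem and remove the cut-off. The flux estimate controls the small clusters, and \eqref{cond:int} or \eqref{cond:sum} controls the large ones.

In Section~\ref{sec:mass} we let $\rho\to1$ for kernels that only couple clusters whose sizes differ by a factor at most $N$, and then let $N\to\infty$. In Section~\ref{sec:border} these two limits are taken simultaneously, with $N$ tuned so that $M(h)$ takes a prescribed value. The moment estimates that we need are collected in the appendix.

\section{Estimates for the mass flux}\label{sec:flux}

We use the notation
\[
\ell(s):=\frac{K(1,s)}s\quad(s\ge1),\qquad K^N(y,z):=K(y,z)\ind_{\{1/N\le z/y\le N\}},\qquad\ell^N:=\ell\,\ind_{[1,N]},
\]
with $K^\infty=K$. A sequence of profiles is said to \emph{converge} if it converges weakly in $L^1(0,R)$ for every $R>0$. Then $F_n\to F$ pointwise.

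\subsection{Decomposition of the flux}

Let $\rho\le1$, and let $h$ be a $\rho$-profile for a symmetric Borel kernel $\tilde K$ with $0\le\tilde K\le K$. On $\{0<y<z\}$ we define the measure
\[
\mathrm d\Gamma:=\frac{\tilde K(y,z)}zh(y)h(z)\dd y\dd z,
\]
and we write $\Gamma(y\le r)$ for $\Gamma(\{y\le r\})$, and so on. If $\tilde K=K^N$, then $\mathrm d\Gamma=y^{\gamma-1}\ell^N(z/y)h(y)h(z)\dd y\dd z$.

Split the integral in \eqref{eq:diff} along the diagonal and exchange the variables in one of the two parts. This gives
\begin{equation}\label{eq:P}
I[h](x)=\int P(x;y,z)\dd\Gamma,\qquad P(x;y,z):=\ind_{\{y<x<y+z\}}+\frac zy\ind_{\{z<x<y+z\}}.
\end{equation}
We denote the contributions of the two terms by $I_1$ and $I_2$. Since $y+z<2z$, direct integration shows that for all $R>0$
\begin{gather}
\int_0^\infty P\dd x=2z,\qquad\int_0^RP\dd x\le2R\,\ind_{\{y<R\}},\qquad\int_R^{2R}\frac Px\dd x\le2\cdot\ind_{\{z>R/2\}},\label{eq:P1}\\
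\int_R^\infty x^{\rho-2}P\dd x\le R^{\rho-1}\left(1+\log\frac{2z}R\right)\ind_{\{z>R/2\}},\label{eq:P2}\\
\int_R^\infty x^{\rho-2}P\dd x\le\frac{2-\rho}{1-\rho}\max\{y,R\}^{\rho-1}\qquad\text{if }\rho<1.\label{eq:P3}
\end{gather}

\begin{lemma}\label{lem:flux}
The function $m(R):=R^{\rho-1}F(R)$ is non-decreasing, with $m'=R^{\rho-2}I[h]$. In particular, if $h$ is normalised, then
\begin{equation}\label{eq:m}
F(R)\le R^{1-\rho}\qquad\text{and}\qquad1-m(R)=\int_R^\infty x^{\rho-2}I[h]\dd x.
\end{equation}
Moreover, for $0<r<S$,
\begin{equation}\label{eq:key}
\Gamma(y\le r)\le2F(2r)\qquad\text{and}\qquad\Gamma(y\le r,\ z\ge S)\le\frac{F(S)}{\log(S/r)}.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $m'$ is a restatement of \eqref{eq:profile}. Since $\rho\le1$, we have $h\ge I_1/x$. Therefore
\[
F(2r)\ge\int_{\{y\le r\}}\int_y^{2y}\frac{\mathrm dx}x\dd\Gamma=\Gamma(y\le r)\log2,\qquad F(S)\ge\int_{\{y\le r,\,z\ge S\}}\int_r^S\frac{\mathrm dx}x\dd\Gamma.\qedhere
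\]
\end{proof}

\subsection{Compactness}

The next lemma is a weak $L^1$ compactness argument of the kind introduced for coagulation equations in \cite{Ste89}. Here the equi-integrability comes from \eqref{eq:key}.

\begin{lemma}\label{lem:comp}
Let $K_n$ be symmetric Borel kernels with $0\le K_n\le K$ and $K_n\to\tilde K$ a.e. Let $\rho_n\le1$ with $\rho_n\to\rho$, and let $h_n$ be a $\rho_n$-profile for $K_n$. Suppose that $\bar F(R):=\sup_nF_n(R)$ is finite for all $R$, that $\bar F(0+)=0$, and that
\begin{equation}\label{eq:tight}
\lim_{S\to\infty}\limsup_{n\to\infty}\Gamma_n(r<y\le R,\ z>S)=0\qquad\text{for all }0<r<R.
\end{equation}
Then a subsequence converges to a $\rho$-profile for $\tilde K$.
\end{lemma}

\begin{proof}
Fix $R$, and split the flux $I[h_n]$ in \eqref{eq:P} according to $y\le r$ or $y>r$. By \eqref{eq:P1} and \eqref{eq:key}, the first part has norm at most $4R\bar F(2r)$ in $L^1(0,R)$. The second part is bounded on $(0,R)$ by $2(1+R/r)\bar F(2R)$. As $r$ is arbitrary, the fluxes are equi-integrable on $(0,R)$. By \eqref{eq:profile} and $\bar F(0+)=0$, so are the $h_n$. The Dunford--Pettis theorem and a diagonal argument give a subsequence converging to some $h\ge0$. Let $\Gamma$ be the measure built from $h$ and $\tilde K$.

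The products $h_n(y)h_n(z)$ are equi-integrable on bounded sets, and their integrals over rectangles converge. Hence they converge weakly in $L^1$ of bounded sets to $h(y)h(z)$. On $D:=\{r<y\le R,\ y<z\le S\}$ the functions $K_n/z$ are uniformly bounded and converge a.e. By Egorov's theorem,
\[
\int_D\Phi\dd\Gamma_n\to\int_D\Phi\dd\Gamma\qquad\text{for every bounded Borel function }\Phi.
\]
In particular $\Gamma(y\le R)\le2\bar F(2R)$.

For $\varphi\in C_c((0,R))$ take $\Phi=\int\varphi P\dd x$. By \eqref{eq:P1} this function is bounded and vanishes for $y\ge R$. The regions $\{y\le r\}$ and $\{r<y\le R,\ z>S\}$ contribute arbitrarily little for small $r$ and large $S$, by \eqref{eq:key} and \eqref{eq:tight}. Thus $\int\varphi I[h_n]\dd x\to\int\varphi I[h]\dd x$, where the fluxes are taken with $K_n$ and $\tilde K$ respectively. The linear terms in \eqref{eq:profile} converge as well.
\end{proof}

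\subsection{Behaviour at the origin}

For kernels that are positive near the diagonal, the following bound is due to \cite{NV11b}; see also \cite[Lemma~2.1]{Thr17}. To dispense with positivity, we use that $I_1$ spreads mass over intervals that are long enough to interact with themselves. Put
\[
L:=\operatorname{ess\,inf}\{s\ge1:\ell(s)>0\},\qquad N_*:=2L.
\]
For $N\ge N_*$ the kernel $K^N$ again satisfies \eqref{ass:1}--\eqref{ass:2}.

\begin{proposition}\label{prop:origin}
Let $\rho_0\in(\gamma,1]$. There is a constant $C=C(K,\rho_0)$ such that, for $\rho\in[\rho_0,1]$ and $N\in[N_*,\infty]$, every normalised $\rho$-profile for $K^N$ satisfies
\[
F(R)\le CR^{1-\gamma}\qquad\text{for all }R>0.
\]
Furthermore, every non-zero $1$-profile for $K^N$ has unbounded support.
\end{proposition}

\begin{proof}
Define $\lambda>1$ by $\lambda^3L=1+L$, and let
\[
E_r:=\{r<y<\lambda r,\ Ly<z<\lambda Ly\}.
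\]
On $E_r$ both $y$ and $z$ lie in $(r,\lambda^2Lr)$, and $K^N=K$. If $xh(x)\ge\mu$ a.e. in this interval, then
\begin{equation}\label{eq:Er}
\Gamma(E_r)\ge\mu^2\int_r^{\lambda r}y^{\gamma-2}\dd y\int_L^{\lambda L}\frac{\ell(s)}s\dd s=c_0r^{\gamma-1}\mu^2.
\end{equation}
The constant $c_0=c_0(K)$ is positive by the definition of $L$.

Since $xh\ge I_1$, we may take for $\mu$ the number
\[
G(r):=\Gamma(y\le r,\ y+z\ge\lambda^2Lr).
\]
On $E_r$ we have $y\le\lambda r$ and $y+z\ge(1+L)r=\lambda^2L\cdot\lambda r$. Hence
\begin{equation}\label{eq:G}
G(\lambda r)\ge c_0r^{\gamma-1}G(r)^2.
\end{equation}
If $h$ is a non-zero $1$-profile, then $I[h]\neq0$, so $\Gamma\ne0$. As $\Gamma$ is concentrated on $\{z\ge Ly\}$, we have
\begin{equation}\label{eq:block}
\Gamma(r/\lambda<y\le r)\le G(r)\qquad\text{for all }r>0.
\end{equation}
Thus $G(r)>0$ for some $r$, and $G(\lambda^nr)>0$ for all $n$ by \eqref{eq:G}. This proves the statement about the support.

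Now let $h$ be a normalised $\rho$-profile; \eqref{eq:G} and \eqref{eq:block} hold for it too. The function $j(r):=c_0(\lambda r)^{\gamma-1}G(r)$ satisfies $j(\lambda r)\ge j(r)^2$. By \eqref{eq:m} and \eqref{eq:key}, $j(r)=O(r^{\gamma-\rho})\to0$ as $r\to\infty$. Therefore $j<1$ everywhere. Summing \eqref{eq:block} over a geometric sequence gives
\begin{equation}\label{eq:Gamma0}
\Gamma(y\le r)\le Cr^{1-\gamma}.
\end{equation}
By \eqref{eq:P1} it follows that $\int_0^RI[h]\dd x\le CR^{2-\gamma}$. Lemmas~\ref{lem:flux} and \ref{lem:mom} then yield $m(R)\le m(0+)+CR^{\rho-\gamma}$, uniformly in $\rho\in[\rho_0,1]$.

It remains to show that $m(0+)=0$. This is clear for $\rho=1$. For $\rho<1$ we may use $\mu=(1-\rho)m(0+)r^{1-\rho}$ in \eqref{eq:Er}. Comparison with \eqref{eq:Gamma0} gives $(1-\rho)^2m(0+)^2\le Cr^{2(\rho-\gamma)}$, and we let $r\to0$.
\end{proof}

\begin{corollary}\label{cor:comp}
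Let $\rho_n\le1$ with $\rho_n\to1$, and let $N_n\to N$ in $[N_*,\infty]$. If $h_n$ is a normalised $\rho_n$-profile for $K^{N_n}$, then a subsequence converges to a $1$-profile $h$ for $K^N$ with $\int_0^\infty h\dd x\le1$.
\end{corollary}

\begin{proof}
For large $n$ we have $F_n(R)\le\min\{R^{1-\rho_n},CR^{1-\gamma}\}$. By \eqref{eq:key}, the upper limit in \eqref{eq:tight} is at most $1/\log(S/R)$. So Lemma~\ref{lem:comp} applies.
\end{proof}

\section{Profiles with infinite mass}\label{sec:fat}

In this section we prove Theorems~\ref{thm:fat} and \ref{thm:point}. Constants may depend on $K$ and $\rho$, and $\rho<1$ except in Section~\ref{sec:point}.

\subsection{Stationary solutions for the kernel $K_n^N$}

For $n\ge2$ let $K_n^N:=K^N\ind_{[1/n,n]^2}$. In view of Section~\ref{sec:border}, we let the fixed point argument select $N$ as well.

\begin{lemma}\label{lem:schauder}
Let $1\le N_0\le N_1<\infty$ and $M\in\R$, and let $\chi$ be a bounded Borel function with compact support in $(0,\infty)$. There are $N\in[N_0,N_1]$ and a normalised $\rho$-profile $h$ for $K_n^N$ such that
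\begin{equation}\label{eq:alt}
\int\chi h\dd x\le M\quad\text{if }N<N_1,\qquad\int\chi h\dd x\ge M\quad\text{if }N>N_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the set of non-negative $h\in L^1(0,2n)$ with integral $(2n)^{1-\rho}$. It is closed, bounded and convex. We extend its elements by $(1-\rho)x^{-\rho}$ for $x>2n$. For $(h,N)\in\mathcal Y\times[N_0,N_1]$ and $0<y<x$ put
\[
V(x,y):=1-\rho+\int_{x-y}^\infty\frac{K_n^N(y,z)}zh(z)\dd z.
\]
Then $0<V\le C_n$, and $V$ is non-increasing in $x$. Consider the linear Volterra problem
\begin{equation}\label{eq:volterra}
xu(x)=\int_0^xV(x,y)u(y)\dd y\quad\text{on }(0,2n),\qquad u(x)=x^{-\rho}\quad\text{on }(0,1/n).
\end{equation}
The two requirements are compatible, because $V=1-\rho$ for $y<1/n$. Picard iteration gives a unique integrable solution. It is non-negative, and by Gronwall's lemma it is bounded on $(1/n,2n)$, uniformly in $(h,N)$.

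For each $y$, the function $x\mapsto\ind_{\{x>y\}}V(x,y)$ has total variation at most $2C_n$. So $u$ stays in a bounded subset of $BV(1/n,2n)$, and hence in a compact subset of $L^1(0,2n)$. If $(h_i,N^{(i)})\to(h,N)$, then $V_i\to V$ pointwise and boundedly. Compactness and uniqueness then imply $u_i\to u$ in $L^1(0,2n)$.

Let $\pi$ be the projection of $\R$ onto $[N_0,N_1]$. We have shown that
\[
(h,N)\mapsto\left(\frac{(2n)^{1-\rho}\,u}{\int_0^{2n}u\dd x},\ \pi\Big(N+\int\chi h\dd x-M\Big)\right)
\]
is a continuous self-map of $\mathcal Y\times[N_0,N_1]$ with relatively compact range. By Schauder's theorem it has a fixed point. The second component gives \eqref{eq:alt}. The first shows that $h$ is a multiple of $u$, so that \eqref{eq:profile} holds on $(0,2n)$. For $x>2n$ the flux vanishes and $F(x)=x^{1-\rho}$. Thus \eqref{eq:profile} holds there too, and $h$ is normalised.
\end{proof}

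\subsection{Uniform lower bound}

\begin{lemma}\label{lem:lower}
Let $\gamma<\rho<1$. Assume either \eqref{cond:sum}, or $\rho<1/2$ and \eqref{cond:int}. There are a constant $C$ and a bounded function $\omega$ on $[1,\infty)$ with $\omega(S)\to0$ as $S\to\infty$, both depending only on $K$ and $\rho$, with the following property. Every normalised $\rho$-profile for a symmetric Borel kernel $0\le\tilde K\le K$ satisfies \eqref{eq:rate} and
\begin{equation}\label{eq:far}
\Gamma(r<y\le2r,\ z>Sy)\le\omega(S)\,r^{1+\gamma-2\rho}\qquad\text{for all }r>0,\ S\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Assume first \eqref{cond:sum}. From $F(R)\le R^{1-\rho}$ we get
\[
\int_{Sy}^\infty\frac{K(y,z)}zh(z)\dd z\le y^\gamma\sum_{2^{j+1}>S}k_j\frac{F(2^{j+1}y)}{2^jy}\le Cy^{\gamma-\rho}\sum_{2^{j+1}>S}2^{-j\rho}k_j.
\]
Integration against $h$ over $(r,2r]$ gives \eqref{eq:far}.

Assume next that $\rho<1/2$ and that \eqref{cond:int} holds. We have $\|P(\cdot\,;y,z)\|_{L^2(R,2R)}\le4Ry^{-1/2}\ind_{\{y<2R\}}$. By \eqref{eq:key}, $\Gamma(y\le r)\le Cr^{1-\rho}$, and $1-\rho>1/2$. Minkowski's inequality and Lemma~\ref{lem:mom} thus give
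\[
\|I[h]\|_{L^2(R,2R)}\le4R\int_{\{y<2R\}}y^{-1/2}\dd\Gamma\le CR^{3/2-\rho}.
\]
By \eqref{eq:profile}, $\|h\|_{L^2(R,2R)}\le CR^{1/2-\rho}$ for all $R>0$. We substitute $z=sy$ and apply the Cauchy--Schwarz inequality in $y$:
\[
\Gamma(r<y\le2r,\ z>Sy)\le\int_S^\infty\ell(s)\int_r^{2r}y^\gamma h(y)h(sy)\dd y\dd s\le Cr^{1+\gamma-2\rho}\int_S^\infty\ell(s)s^{-\rho}\dd s.
\]
This is again \eqref{eq:far}.

For the lower bound we combine \eqref{eq:m} and \eqref{eq:P3}. For any $r>0$,
\[
1-m(R)\le CR^{\rho-1}\Gamma(y\le r)+C\int_{\{y>r\}}y^{\rho-1}\dd\Gamma\le C\left(\frac rR\right)^{1-\rho}+Cr^{\gamma-\rho}.
\]
Here we used \eqref{eq:key} for the first term. For the second we summed \eqref{eq:far}, with $S=1$, over dyadic intervals. The choice $r^{1-\gamma}=R^{1-\rho}$ gives \eqref{eq:rate}.
\end{proof}

\subsection{Passing to the limit $n\to\infty$}

\begin{proof}[Proof of Theorem~\ref{thm:fat}, sufficiency]
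Since \eqref{cond:int} and \eqref{cond:reg} imply \eqref{cond:sum}, the assumptions of Lemma~\ref{lem:lower} hold in all cases. Lemma~\ref{lem:schauder} with $N_0=N_1=n^2$ gives a normalised $\rho$-profile $h_n$ for $K\ind_{[1/n,n]^2}$. We have $F_n(R)\le R^{1-\rho}$, and \eqref{eq:far} implies \eqref{eq:tight}. By Lemma~\ref{lem:comp}, a subsequence converges to a $\rho$-profile for $K$. The bounds \eqref{eq:rate} pass to the limit, so this profile is normalised.
\end{proof}

The same argument gives an intermediate value property.

\begin{proposition}\label{prop:ivt}
Let $\gamma<\rho<1$ and $N_*\le N_0<N_1<\infty$, and let $\chi$ and $M$ be as in Lemma~\ref{lem:schauder}. Suppose that $\int\chi h\dd x>M$ for all normalised $\rho$-profiles for $K^{N_0}$, and $\int\chi h\dd x<M$ for all normalised $\rho$-profiles for $K^{N_1}$. Then for some $N\in(N_0,N_1)$ there is a normalised $\rho$-profile for $K^N$ with $\int\chi h\dd x=M$.
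\end{proposition}

\begin{proof}
Let $(h_n,N^{(n)})$ be given by Lemma~\ref{lem:schauder}. The kernel $K^{N_1}$ satisfies \eqref{cond:sum}, so Lemma~\ref{lem:lower} applies with $K^{N_1}$ in place of $K$. Along a subsequence, $N^{(n)}\to N$ and $h_n$ converges to a normalised $\rho$-profile for $K^N$. Property \eqref{eq:alt} is preserved in the limit. By assumption it excludes $N=N_0$ and $N=N_1$, and then it gives equality.
\end{proof}

\subsection{Non-solvability outside the admissible range}

\begin{proof}[Proof of Theorem~\ref{thm:fat}, necessity]
Let $h$ be a normalised $\rho$-profile. By \eqref{eq:profile} there are $c,x_0>0$ with $h(x)\ge(1-\rho)F(x)/x\ge cx^{-\rho}$ for a.e. $x\ge x_0$. Lemma~\ref{lem:flux} gives
\[
1\ge\int_0^\infty x^{\rho-2}I_1\dd x\ge\int\!\!\int_y^{2y}x^{\rho-2}\dd x\dd\Gamma\ge c'\int_{x_0}^\infty y^{\gamma-\rho-1}\dd y\int_1^\infty\ell(s)s^{-\rho}\dd s
\]
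with some $c'>0$. Both factors on the right are positive, so both are finite. This means that $\rho>\gamma$ and that \eqref{cond:int} holds.
\end{proof}

\subsection{Continuity and pointwise decay}\label{sec:point}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
We have $K(y,z)\le Cy^{\gamma-b}z^b$ for $y\le z$. The same holds with $b$ replaced by $b':=\max\{b,1/2\}\in(0,1)$. By Proposition~\ref{prop:origin} and Lemma~\ref{lem:mom},
\[
\frac{I_2(x)}x\le Cx^{b'-1}\int_{x/2}^xh(z)\int_{x-z}^\infty y^{\gamma-b'-1}h(y)\dd y\dd z\le C\int_{1/2}^1\frac{h(tx)}{(1-t)^{b'}}\dd t=:(\mathcal Lh)(x).
\]
Let $w(x):=F(2x)/x$. By \eqref{eq:profile} and \eqref{eq:key}, $h\le Cw+\mathcal Lh$ almost everywhere. Moreover $\mathcal Lw\le Cw$.

The operator $\mathcal L$ is a convolution on the multiplicative group $(0,\infty)$, and its kernel is compactly supported and lies in $L^p$ for some $p>1$. By Young's inequality, some power $\mathcal L^n$ has a bounded kernel supported in $[2^{-n},1]$. Then $\mathcal L^nh\le Cw$. After $n$ iterations we obtain
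\[
h\le Cw\le C\min\{x^{-\gamma},x^{-\rho}\}\qquad\text{a.e.}
\]

The measure $\Gamma$ is absolutely continuous, and finite on each set $\{y\le R\}$. So $I_1$, and the part of $I_2$ with $y>r$, are continuous by dominated convergence. The part of $I_2(x)$ with $y\le r$ is at most
\begin{equation}\label{eq:I2}
Cx^b\,\|h\|_{L^\infty(x/2,x)}\int_0^{\min\{r,x\}}y^{\gamma-b}h(y)\dd y\le Cx^{b-\gamma}r^{1-b}.
\end{equation}
This tends to zero locally uniformly as $r\to0$. Hence $I[h]$ is continuous, and \eqref{eq:profile} defines a continuous representative of $h$.

Let $0<\delta\le\rho-\gamma$ and $\delta<1-b$. Then $h(y)\le Cy^{-\gamma-\delta}$, so $\int_0^xy^{\gamma-b}h\dd y\le Cx^{1-b-\delta}$. Suppose that $h(x)\le Cx^{-p}$ for all $x>0$ and some $p\ge\rho$. We use the left-hand side of \eqref{eq:I2} with $r=x$, together with
\[
I_1(x)\le C\int_0^xy^{\gamma-b}h\dd y\int_{x/2}^\infty z^{b-1}h\dd z,
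\]
and find $I[h](x)\le Cx^{1-p-\delta}$.

If $\rho<1$, take $p=\rho$. Then $1-m(x)\le Cx^{-\delta}$ by \eqref{eq:m}, and the claim follows from $x^\rho h=(1-\rho)m+x^{\rho-1}I[h]$. If $\rho=1$, we get $h(x)\le Cx^{-p-\delta}$, and we iterate, starting from $p=1$.
\end{proof}

\section{Passing to the limit $\rho\to1$}\label{sec:mass}

In this section we prove Theorem~\ref{thm:mass}. From now on constants do not depend on $\rho$ or $N$, and $\rho_0:=(3+\gamma)/4$. In the first two subsections we assume either \eqref{cond:sum} with $\rho=1$, or that there are $A,S_1\ge1$ with
\begin{equation}\label{cond:mon}
\ell(s')\le A\ell(s)\qquad\text{for }S_1\le s\le s'.
\end{equation}
In both cases $\ell_*:=\sup\ell$ is finite.

For a profile $h$ for $K^N$ we write
\[
q(z):=\int_0^zy^{\gamma-1}\ell^N(z/y)h(y)\dd y.
\]
The marginal of $\Gamma$ in $z$ is then $q(z)h(z)\dd z$.

\subsection{Profiles with finite mass for the kernel $K^N$}

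\begin{lemma}\label{lem:Nr}
For $\rho\in[\rho_0,1)$ and $1\le N<\infty$, every normalised $\rho$-profile for $K^N$ satisfies
\[
m(Nr)\ge1-Cr^{\gamma-\rho}\qquad\text{for all }r>0.
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:m} and \eqref{eq:P2} with $R=Nr$. Since $z\le Ny$ on the support of $\Gamma$, only $y>r/2$ contributes, and $2z/R\le2y/r$. The integral in $z$ is at most $\ell_*y^{\gamma-1}F(Ny)\le\ell_*N^{1-\rho}y^{\gamma-\rho}$. With $\tau:=(1-\gamma)/4$ and $1+\log t\le Ct^\tau$ for $t\ge1$, we obtain
\[
1-m(Nr)\le Cr^{\rho-1-\tau}\int_{r/2}^\infty y^{\gamma-\rho+\tau}h(y)\dd y\le Cr^{\gamma-\rho}.
\]
The last step is Lemma~\ref{lem:mom}. Its constant is uniform in $\rho$, because $1+\gamma-2\rho+\tau\le-\tau$.
\end{proof}

\begin{lemma}\label{lem:KN}
Let $N_*\le N<\infty$. Every sequence of normalised $\rho_n$-profiles for $K^N$ with $\rho_n<1$ and $\rho_n\to1$ has a subsequence converging to a normalised $1$-profile for $K^N$. In particular such profiles exist. All of them satisfy $\int_0^\infty xh\dd x<\infty$.
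\end{lemma}

\begin{proof}
Corollary~\ref{cor:comp} gives a limit of mass at most one. By Lemma~\ref{lem:Nr} it satisfies $F(Nr)\ge1-Cr^{\gamma-1}$, so its mass equals one. Sequences as in the statement exist by Theorem~\ref{thm:fat} applied to $K^N$. The last claim follows from Theorem~\ref{thm:point} applied to $K^N$ with $b=0$.
\end{proof}

\subsection{Excluding the escape of all mass to infinity}

\begin{lemma}\label{lem:nonvanish}
There are $R_0,\eta_0>0$ such that, for $N_*\le N<\infty$, every normalised $1$-profile for $K^N$ satisfies $F(R_0)\ge\eta_0$.
\end{lemma}

\begin{proof}
Choose $R$ with $F(R)=1/2$. Suppose that $q\le1/4$ on $[R,\infty)$. As $y+z>2R$ forces $z>R$, equations \eqref{eq:profile} and \eqref{eq:P1} give
\[
\int_{2R}^\infty xh\dd x\le2\int_R^\infty zqh\dd z\le\frac12\int_R^\infty zh\dd z.
\]
The right-hand side is finite. Hence $\int_{2R}^\infty xh\dd x\le\int_R^{2R}xh\dd x$, and so $\int_{2R}^\infty h\dd x\le\int_R^{2R}h\dd x$. Using \eqref{eq:P1} once more,
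\[
\frac14\le\int_R^{2R}h\dd x=\int_R^{2R}\frac{I[h]}x\dd x\le2\int_{R/2}^\infty qh\dd z.
\]

Fix $r$ with $\ell_*r^{\gamma-1}\le1/16$, and let $q_r$ be the contribution of $y\le r$ to $q$. Then $q\le q_r+1/16$. By the above, one of the following holds:
\begin{equation}\label{eq:dich}
\sup_{z\ge R}q_r(z)\ge\frac18\qquad\text{or}\qquad\int_{R/2}^\infty q_rh\dd z\ge\frac1{16}.
\end{equation}

Assume \eqref{cond:sum} with $\rho=1$. Proposition~\ref{prop:origin} gives
\[
q_r(z)\le\sum_{2^{j+1}>z/r}2^{-j}k_j\,(2^{-j-1}z)^{\gamma-1}F(2^{-j}z)\le C\sum_{2^{j+1}>z/r}2^{-j}k_j.
\]
This tends to zero as $z\to\infty$, uniformly in $N$ and $h$. By \eqref{eq:dich}, $R$ is bounded by a constant $R_0$, and then $F(R_0)\ge1/2$.

Assume instead \eqref{cond:mon}, which $\ell^N$ inherits from $\ell$. Put $R_0:=r\max\{S_1,2\}$. We may suppose that $F(R_0)\le1/4$, so that $\int_{R_0}^Rh\dd x\ge1/4$. For $R_0\le z'\le R\le z$ we have $q_r(z)\le Aq_r(z')$. Averaging in $z'$ with weight $h$ gives
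\[
q_r(z)\le4A\int_0^\infty q_rh\dd z'=4A\,\Gamma(y\le r).
\]
Either alternative in \eqref{eq:dich} now implies $\Gamma(y\le r)\ge1/(32A)$. By \eqref{eq:key}, $F(R_0)\ge F(2r)\ge1/(64A)$.
\end{proof}

\subsection{Passing to the limit $N\to\infty$}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
If $\ell$ is comparable for large $s$ to a bounded monotone function, then \eqref{cond:mon} holds. So the preceding lemmas cover both existence statements. Take normalised $1$-profiles for $K^N$ from Lemma~\ref{lem:KN} and let $N\to\infty$. By Corollary~\ref{cor:comp} and Lemma~\ref{lem:nonvanish}, a subsequence converges to a $1$-profile for $K$ with mass in $[\eta_0,1]$. The scaling \eqref{eq:scaling} normalises it.

In the remaining case of (ii) we have $\ell(s)\to\infty$. Suppose that $h$ is a normalised $1$-profile for $K$. Then $q(z)\to\infty$ as $z\to\infty$, by Fatou's lemma. On the other hand, $\log(1+t)\ge t\log2$ on $[0,1]$, and so
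\[
\int_R^\infty h\dd x\ge\int_R^\infty\frac{I_2}x\dd x\ge\int_{\{z>R\}}\frac zy\log\Big(1+\frac yz\Big)\dd\Gamma\ge\log2\int_R^\infty qh\dd z.
\]
For large $R$ this forces $h=0$ on $(R,\infty)$, which contradicts Proposition~\ref{prop:origin}.
\end{proof}

\section{The borderline case $b=1$}\label{sec:border}

We now prove Theorem~\ref{thm:border}. Here $a=1-\gamma>0$ and $C_1\le\ell\le2C_2$. Thus \eqref{cond:mon} holds, and the lemmas of Section~\ref{sec:mass} are available. For a profile for $K^N$ and $0<r<R\le S<S'\le Nr$, the lower bound on $\ell$ gives
\begin{equation}\label{eq:kill}
C_1\big(F(S')-F(S)\big)\int_r^Ry^{-a}h\dd y\le\Gamma(y\le R,\ z\ge S).
\end{equation}
If $N=\infty$, we may take $r=0$ and $S'=\infty$. For a $1$-profile, integrating \eqref{eq:profile} and using \eqref{eq:P1} gives
\begin{equation}\label{eq:second}
\int_0^\infty xh\dd x=2\int z\dd\Gamma=\int_0^\infty\!\!\int_0^\infty K^N(y,z)h(y)h(z)\dd y\dd z.
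\end{equation}
We approximate the weight in $M(h)$ by $\chi_\eps(x):=x^{-a}\ind_{(\eps,1/\eps)}(x)$.

\subsection{Estimates for the two orders of limits}

The first lemma describes the regime in which $\rho\to1$ before $N\to\infty$. The second describes the opposite regime.

\begin{lemma}\label{lem:above}
Let $0<M<1/(2C_2)$. There are $\eps_0>0$ and $N_2\ge N_*$ such that, for $\eps\le\eps_0$ and $N_2\le N<\infty$, every normalised $1$-profile for $K^N$ satisfies $\int\chi_\eps h\dd x>M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nonvanish} and Proposition~\ref{prop:origin} there is $r_0>0$ with $F(R_0)-F(r_0)\ge\eta_0/2$. Hence $r_0\eta_0/2\le\int xh\dd x<\infty$. For $\eps\le r_0$ we apply \eqref{eq:kill} with $S=r_0$ and $S'=R_0$, and then \eqref{eq:Gamma0}. Together with $\int_{1/\eps}^\infty y^{-a}h\dd y\le\eps^a$, this gives
\[
\int_{R_0/N}^\infty y^{-a}h\dd y\le\int\chi_\eps h\dd y+C\eps^a.
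\]
If $y\le R_0/N$, then $z\le R_0$ on the support of $\Gamma$. By \eqref{eq:Gamma0}, this region contributes at most $CN^{-a}$ to \eqref{eq:second}. On the rest we use the upper bound in \eqref{eq:two}. After division by $\int xh\dd x$ we obtain
\[
1\le CN^{-a}+2C_2\Big(\int\chi_\eps h\dd x+C\eps^a\Big),
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{lem:below}
Fix $\rho\in[\rho_0,1)$ and $R>0$. As $N\to\infty$ through finite values, $F(R)\to0$ uniformly over all normalised $\rho$-profiles for $K^N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Nr} there is an $r$ with $F(Nr)\ge\frac12(Nr)^{1-\rho}$ for all $N$. We may assume that $R>r$. The monotonicity of $m$ gives $F(R)-F(r)\ge(1-(r/R)^{1-\rho})F(R)$. For large $N$, \eqref{eq:kill} with $S=R$ and $S'=Nr$, and \eqref{eq:key}, yield
\[
C_1\Big(\tfrac12(Nr)^{1-\rho}-R^{1-\rho}\Big)R^{-a}\Big(1-(r/R)^{1-\rho}\Big)F(R)\le2(2R)^{1-\rho}.
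\]
The first bracket tends to infinity with $N$.
\end{proof}

\subsection{Conservation of mass in the limit}

\begin{lemma}\label{lem:noloss}
Let $h_n$ be normalised $\rho_n$-profiles for $K^{N_n}$ that converge to a non-zero $1$-profile $h$ for $K$. Suppose that either $\rho_n<1$, $N_n<\infty$, $\rho_n\to1$ and $N_n\to\infty$, or $\rho_n=1$ and $N_n=\infty$ for all $n$. Then $h$ is normalised.
\end{lemma}

\begin{proof}
Clearly $\int h\dd x\le1$. Fix $r\ge1$. By Proposition~\ref{prop:origin} there is $R>r$ with $\int_r^Ry^{-a}h\dd y>0$. We have $\liminf_nF_n(N_nr)\ge1-Cr^{-a}$; this is Lemma~\ref{lem:Nr} in the first case, and trivial in the second.

For $S>R$ we combine \eqref{eq:kill}, where $S'=N_nr$, with the second estimate in \eqref{eq:key}. Letting $n\to\infty$, we find
\[
C_1\big(1-Cr^{-a}-F(S)\big)\int_r^Ry^{-a}h\dd y\le\frac1{\log(S/R)}.
\]
As $S\to\infty$ this gives $\int h\dd x\ge1-Cr^{-a}$, and $r$ was arbitrary.
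\end{proof}

\subsection{Existence of the family and decay of its members}

\begin{proof}[Proof of Theorem~\ref{thm:border}(i)]
First let $M<1/(2C_2)$ and $\eps\le\eps_0$, with $\eps_0$ and $N_2$ as in Lemma~\ref{lem:above}. Let $n\ge N_2$. By Lemmas~\ref{lem:KN} and \ref{lem:above} there is $\rho_n\in(\max\{\rho_0,1-1/n\},1)$ such that all normalised $\rho_n$-profiles for $K^n$ satisfy $\int\chi_\eps h\dd x>M$. By Lemma~\ref{lem:below} there is a finite $N_1>n$ such that all normalised $\rho_n$-profiles for $K^{N_1}$ satisfy $\int\chi_\eps h\dd x<M$.

Proposition~\ref{prop:ivt} now provides $N_n>n$ and a normalised $\rho_n$-profile $h_n$ for $K^{N_n}$ with $\int\chi_\eps h_n\dd x=M$. By Corollary~\ref{cor:comp} and Lemma~\ref{lem:noloss}, a subsequence converges to a normalised $1$-profile for $K$ with $\int\chi_\eps h\dd x=M$.

Next, by Proposition~\ref{prop:origin} there is $r_1>0$ such that all normalised $1$-profiles for $K$ satisfy $F(r_1)\le1/2$. From \eqref{eq:kill} with $S=r_1$ and $S'=\infty$, and from \eqref{eq:Gamma0}, we get for all of them
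\begin{equation}\label{eq:Mtight}
\int_0^ry^{-a}h\dd y+\int_{1/r}^\infty y^{-a}h\dd y\le Cr^a\qquad\text{for }r\le r_1.
\end{equation}
Given $M\in(0,1/(2C_2)]$, choose $M_n<M$ with $M_n\to M$, and then $\eps_n\to0$ small enough for the first step. This gives normalised $1$-profiles $h_n$ for $K$ with $\int\chi_{\eps_n}h_n\dd x=M_n$. By Corollary~\ref{cor:comp}, a subsequence converges to a $1$-profile $h$. By \eqref{eq:Mtight} it satisfies $M(h)=M$, and by Lemma~\ref{lem:noloss} it is normalised.
\end{proof}

For the remaining statements we use the desingularised Laplace transform, as is done for the additive kernel in \cite{MP04}.

\begin{proof}[Proof of Theorem~\ref{thm:border}(ii) and (iii)]
Let $h$ be a normalised $1$-profile. For $p>0$ put
\[
\varphi(x):=p-\frac{1-\ee^{-px}}x,\qquad B(p):=\int_0^\infty\varphi h\dd x,\qquad\text{so that}\qquad B'(p)=\int_0^\infty(1-\ee^{-px})h\dd x.
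\]
We have $\varphi'\ge0$ and $\int x\varphi'h\dd x=pB'-B$. With $\Psi(x):=x\varphi(x)$,
\[
\int_0^\infty\varphi'P\dd x=\frac{\Psi(y+z)-\Psi(y)-\Psi(z)}y=\frac{(1-\ee^{-py})(1-\ee^{-pz})}y.
\]
Multiplying \eqref{eq:profile} by $\varphi'$ and integrating therefore gives
\begin{equation}\label{eq:laplace}
pB'(p)-B(p)=\int\frac{(1-\ee^{-py})(1-\ee^{-pz})}y\dd\Gamma.
\end{equation}
The function $B'$ is concave and $B(0)=B'(0)=0$, so $B\ge pB'/2$. We symmetrise the right-hand side of \eqref{eq:laplace} and use the lower bound in \eqref{eq:two}. This yields
\[
\frac12\ge C_1\int_0^\infty\frac{1-\ee^{-py}}{py}\,y^{-a}h(y)\dd y,
\]
and (ii) follows as $p\to0$.

Now let $M(h)<1/(2C_2)$. By \eqref{eq:second} and \eqref{eq:two}, $\int xh\dd x\le2C_2M(h)\int xh\dd x$. So this positive moment is infinite, and $B'(p)/p\to\infty$ as $p\to0$. It follows that the probability measures
\[
\mathrm d\nu_p:=\frac{(1-\ee^{-pz})h(z)}{B'(p)}\dd z
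\]
satisfy $\nu_p((0,R))\le pR/B'(p)\to0$ for each $R$. Identity \eqref{eq:laplace} can be written as
\[
1-\frac{B(p)}{pB'(p)}=\int\left[\int_0^z\frac{1-\ee^{-py}}{py}\,y^{-a}\ell(z/y)h(y)\dd y\right]\mathrm d\nu_p(z).
\]
Suppose that $\ell(s)\to\ell_\infty$; then $C_1\le\ell_\infty\le C_2$. The bracket is bounded, and by dominated convergence it tends to $\ell_\infty M(h)\in(0,1/2)$ as $(p,z)\to(0,\infty)$. Hence $pB'(p)/B(p)\to1+\theta$.

Thus $B$ is regularly varying at zero with index $1+\theta$. With $T(x):=\int_x^\infty h\dd y$, the function
\[
\int_0^\infty\ee^{-px}T(x)\dd x=\frac{B'(p)}p\sim(1+\theta)\frac{B(p)}{p^2}
\]
is then regularly varying at zero with index $\theta-1<0$. We conclude by Karamata's Tauberian theorem \cite[XIII.5, Theorem~4]{Fel71}: if $T\ge0$ is monotone and its Laplace transform is regularly varying at zero with index $-\kappa<0$, then $T$ is regularly varying at infinity with index $\kappa-1$.
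\end{proof}

\appendix

\section{Moment estimates}

The following standard estimate appears in similar form in \cite{NV13,NTV16}.

\begin{lemma}\label{lem:mom}
Let $\mu$ be a non-negative measure on $(0,\infty)$ with $\mu((0,R])\le DR^\kappa$ for all $R>0$. Then
\[
\int_{(0,R]}x^\alpha\dd\mu\le CDR^{\kappa+\alpha}\quad\text{if }\kappa+\alpha>0,\qquad\int_{(R,\infty)}x^\alpha\dd\mu\le CDR^{\kappa+\alpha}\quad\text{if }\kappa+\alpha<0.
\]
The constant $C$ is uniform as long as $(\kappa,\alpha)$ stays in a compact subset of $\{\kappa+\alpha\ne0\}$.
\end{lemma}

\begin{proof}
The interval $(2^{j-1}R,2^jR]$ contributes at most $2^{|\alpha|}D(2^jR)^{\kappa+\alpha}$. Sum over $j\le0$ in the first case and over $j\ge1$ in the second.
\end{proof}

\end{document}
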